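# A short proof of exponential survival and metastability for the contact process on rank-one random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can proved that the contact process on a rank-one inhomogeneous random graph with heavy-tailed weights survives for an exponential time at every infection rate, and that its normalised extinction time is asymptotically exponential. We give a short, self-contained proof. The main tool is a covariance inequality, valid on every finite connected graph. It yields both the transmission of infection between distant stars and the exponential limit law.

## 1. Introduction

In the contact process on a finite graph $G$, each infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda>0$. Let $\tau(G)$ be the extinction time when all vertices start infected, and let $M(G)$ be its mean. We write $\mathbf P,\mathbf E$ for the process on a fixed graph, and $\mathbb P,\mathbb E$ when the weights and the graph are also random. "Whp" means with probability tending to $1$.

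Let $w_1,\dots,w_n$ be independent copies of a random variable $w$, and let $\ell_n=\sum_i w_i$. Given the weights, the graph $G_n$ on $\{1,\dots,n\}$ contains each edge $ij$ independently with probability
$$p_{ij}=1-\exp(-w_iw_j/\ell_n).$$
Put $\mu=\mathbb E w$ and $g_k=\mu^{-1}\mathbb E[e^{-w}w^{k+1}/k!]$. The hypotheses are:

- **(H1)** $w\ge1$ almost surely, and $\mu<\infty$.
- **(H2)** $\mu<\mathbb E w^2\le\infty$.
- **(H3)** $\limsup_{k}g_k e^{k/\varphi(k)}\ge1$ for some function $\varphi$ increasing to infinity.

**Theorem 1** (Can [7, Theorem 1.1]). *Assume (H1)–(H3), fix $\lambda>0$, and put $\tau_n=\tau(G_n)$.*

1. *There are $c,C>0$ such that $e^{cn}\le\tau_n\le e^{Cn}$ whp.*
2. *$\tau_n/M(G_n)$ converges in distribution to the exponential law of mean one.*

The mean in part 2 is taken with the graph fixed, as in the proof in [7] (see Proposition 3.3 there). Section 6 shows that the statement would be false if the mean were also taken over the graph.

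### Previous proofs

The only proof of the full theorem that I know is Can's. It couples neighbourhoods with marked Galton–Watson trees and runs several nested explorations to find a chain of linearly many stars. It then draws on:

- the star estimates of Mountford, Valesin and Yao [14];
- the oriented percolation comparison and the metastability argument of [6];
- the bounds of Bollobás, Janson and Riordan [5] on the diameter and the second largest component.

Analogues of part 1 are known for other models. For power-law configuration models, see Chatterjee and Durrett [8] and Mountford, Mourrat, Valesin and Yao [13]. Bhamidi, Nam, Nguyen and Sly [4] treat degree laws with finite variance and no exponential moment, by constructing an embedded expander of high-degree vertices. Komjáthy, Seiler and Valesin [10] treat random intersection graphs, by an embedding algorithm coupled to the local limit.

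Schapira and Valesin [16] prove the exponential limit law on all growing connected graphs, but only for $\lambda>\lambda_c(\mathbb Z)$.

### What is new

The new tool is Proposition 2, which joins a surviving process to a surviving dual process by a single covariance computation. It replaces both the star-to-star transmission estimates and the coupling argument for metastability. It also gives a general criterion for the exponential law, valid for every $\lambda>0$ (Corollary 3).

The random graph part is also shorter. We grow disjoint trees of bounded size by Chebyshev's inequality, and connect them by one union bound. A matching between the trees then reduces survival to Hoeffding's inequality.

The proof uses no branching processes, local limits, oriented percolation or quoted theorems on random graphs. Besides textbook probability, it needs only the graphical construction and Harris' inequality.

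Several ingredients have precedents. The use of stars goes back to Pemantle [15], and exponential test functions on stars appear in [8, 9]. Survival is deduced from expansion in [4]. Joining large pieces by unexposed edges is in the spirit of Ajtai, Komlós and Szemerédi [2]. The idea behind Proposition 2 and Lemma 7 is that two large disjoint clusters create too many pivotal locations. It comes from the uniqueness proofs for percolation in [1, 3].

## 2. Joining two surviving paths

We use the graphical construction. Each vertex carries recovery marks at rate $1$ and each directed edge carries arrows at rate $\lambda$, according to independent Poisson processes. Write $(x,s)\to(y,t)$ if some path from $(x,s)$ to $(y,t)$ moves forward in time, jumps only along arrows, and avoids recovery marks. The process started from $A$ is
$$\xi^A_t=\{y: A\times\{0\}\to(y,t)\}.$$
It is monotone in $A$ and in the graph.

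Put $f_A(t)=\mathbf P(\xi_t^A\ne\varnothing)$, a nonincreasing function of $t$. Reversing time and arrows shows that, on a graph with vertex set $V$,
$$\mathbf P\big(V\times\{s\}\to B\times\{t\}\big)=f_B(t-s).$$

An event is *increasing* if it is preserved by adding arrows and deleting recovery marks. Harris' inequality states that any two increasing events are nonnegatively correlated [11, Theorem 20.4]. For background see [12].

**Proposition 2.** *There is $\kappa=\kappa(\lambda)>0$ with the following property. Let $G=(V,E)$ be a finite connected graph of diameter at most $D$, where $D\ge1$ is an integer. Then for all $A,B\subseteq V$ and $T>0$,*
$$\mathbf P(\xi^A_T\cap B\neq\varnothing)\ \ge\ \frac1T\int_0^T f_A(s)f_B(T-s)\,ds\ -\ \frac{|V|^2e^{\kappa D}}{\sqrt T}.$$

*Proof.* Put $\beta=e^{-3}(1-e^{-\lambda})$ and $\kappa=-2\log\beta$. We may assume $T\ge D$, since otherwise the error term exceeds $1$. Let $m=\lfloor T/D\rfloor$ and $t_i=iT/m$. The $m$ time slabs $[t_{i-1},t_i]$ have length between $D$ and $2D$.

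Let $F=\{\xi_T^A\cap B\ne\varnothing\}$. Fix $i$, and for $x,y\in V$ define
$$J_{xy}=\{(x,t_{i-1})\to(y,t_i)\},\qquad H_{xy}=\{A\times\{0\}\to(x,t_{i-1}),\ (y,t_i)\to B\times\{T\}\}.$$

We have $\mathbf P(J_{xy})\ge\beta^D$. Indeed, the infection can follow a shortest path, of length $d\le D$, at one edge per unit time. Each step succeeds with probability at least $e^{-2}(1-e^{-\lambda})$. It then stays at $y$ for the remaining time with probability at least $e^{-(2D-d)}$.

Let $\mathcal F$ be generated by the marks and arrows outside the $i$th slab. Then $H_{xy}\in\mathcal F$, and $J_{xy}$ is independent of $\mathcal F$. Write
$$\operatorname{Cov}(1_F,1_{J_{xy}})=\mathbf E\big[\mathbf P(F\cap J_{xy}\mid\mathcal F)-\mathbf P(J_{xy})\mathbf P(F\mid\mathcal F)\big].$$
The expression in square brackets is nonnegative, by Harris' inequality in the slab. On $H_{xy}$ the event $J_{xy}$ implies $F$, so there the expression equals $\mathbf P(J_{xy})\mathbf P(F^c\mid\mathcal F)$. Hence
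$$\operatorname{Cov}(1_F,1_{J_{xy}})\ge\beta^D\,\mathbf P(H_{xy}\setminus F).$$

By independence and time reversal, $\bigcup_{x,y}H_{xy}$ has probability $f_A(t_{i-1})f_B(T-t_i)$. So $X_i=\sum_{x,y}1_{J_{xy}}$ satisfies
$$\operatorname{Cov}(1_F,X_i)\ge\beta^D\big(f_A(t_{i-1})f_B(T-t_i)-\mathbf P(F)\big).$$

The variables $X_1,\dots,X_m$ are independent and lie in $[0,|V|^2]$. By Cauchy–Schwarz, $\operatorname{Cov}(1_F,\sum_iX_i)\le|V|^2\sqrt m$. Therefore
$$\frac1m\sum_{i=1}^m f_A(t_{i-1})f_B(T-t_i)-\mathbf P(F)\le\frac{|V|^2\beta^{-D}}{\sqrt m}.$$
Since $f_A$ and $f_B$ are nonincreasing, the average on the left is at least the integral average in the statement. Finally, $m\ge T/(2D)$ and $\sqrt{2D}\le\beta^{-D}$. ∎

**Corollary 3.** *Let $\Gamma_n$ be connected graphs with at most $n$ vertices and diameter at most $D_n$, where $D_n\ge1$ is an integer. If $n^4e^{2\kappa D_n}=o(M(\Gamma_n))$, then $\tau(\Gamma_n)/M(\Gamma_n)$ converges in distribution to the exponential law of mean one.*

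*Proof.* Let $q_n(t)=\mathbf P(\tau(\Gamma_n)>tM(\Gamma_n))$. The Markov property and monotonicity give $q_n(s+t)\le q_n(s)q_n(t)$. Markov's inequality gives $q_n(2)\le1/2$, so $q_n(t)\le2^{-\lfloor t/2\rfloor}$.

By Helly's theorem, every subsequence has a further subsequence converging, outside a countable set, to a right-continuous nonincreasing function $q$. By dominated convergence, $\int_0^\infty q=1$.

Apply Proposition 2 with $A$ and $B$ the whole vertex set and $T=tM(\Gamma_n)$. For each fixed $t>0$ it gives
$$\int_0^t\big(q_n(s)q_n(t-s)-q_n(t)\big)\,ds\le o(1).$$
The integrand is nonnegative. Hence $q(s)q(u)=q(s+u)$ for almost all $(s,u)$, and by right-continuity for all $s,u\ge0$. The only monotone solution with integral $1$ is $q(t)=e^{-t}$. ∎

## 3. Stars

**Lemma 4.** *There is $b=b(\lambda)>0$ such that, for all large $K$, the process on a star with $K$ leaves, started from the centre, is alive at time $e^{bK}$ with probability at least $9/10$.*

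*Proof.* Put $a=(1+\lambda/2)^{-1}$ and $\theta=1-a$, and fix $0<b<\frac\theta2\log(1/a)$. For a state with $j$ infected leaves, let $h=a^j$ if the centre is infected, and $h=20a^j$ otherwise. Let $\mathcal L$ be the generator.

If the centre is healthy, then $\mathcal Lh=ja^j(10\lambda-19\lambda)\le0$. If it is infected, then
$$\mathcal Lh=a^j\big(19+\lambda j/2-\lambda\theta(K-j)\big).$$
For $j\le\theta K/2$, the last factor is at most $19-\lambda\theta K/4$, which is negative for large $K$. For $j>\theta K/2$, we have $\mathcal Lh\le(19+\lambda K)a^{\theta K/2}$.

Thus, for large $K$, $\mathcal Lh\le e^{-bK}$ in every state. Since $h(\xi_0)=1$ and $h(\varnothing)=20$,
$$20\,\mathbf P(\xi_t=\varnothing)\le\mathbf E h(\xi_t)\le1+te^{-bK}.$$
Take $t=e^{bK}$. ∎

From now on, put $\varepsilon=b/(12\kappa)$.

**Lemma 5.** *The following holds for all large $K$, with $T=e^{bK}$. Let $x,y$ be vertices of a finite graph, possibly equal, with degrees at least $K$ and distance at most $3\varepsilon K$. Then $\mathbf P\big((x,0)\to(y,T)\big)\ge3/4$.*

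*Proof.* Keep only a shortest path from $x$ to $y$, and $K$ edges at each of $x$ and $y$. This connected subgraph has $O(K)$ vertices and diameter at most $3\varepsilon K+2$. In it, $f_{\{x\}}$ and $f_{\{y\}}$ are at least $9/10$ on $[0,T]$, by Lemma 4. Proposition 2 bounds the required probability below by
$$0.81-O\big(K^2e^{3\kappa\varepsilon K-bK/2}\big)=0.81-O\big(K^2e^{-bK/4}\big).\qquad∎$$

## 4. The random graph

**Lemma 6.** *There are arbitrarily large integers $K$ for which the following holds with some $\gamma>0$ and $N=\lfloor\gamma n\rfloor$. Whp, $G_n$ contains $10N$ vertex-disjoint rooted trees such that:*

*(a) each tree has height at most $\varepsilon K$, and its root has at least $K$ children;*

*(b) any two disjoint families of $N$ of these trees are joined by an edge of $G_n$.*

*Proof.* **Constants.** By (H2), choose $W\ge1$, $\rho>1$ and $\delta>0$ with
$$\mathbb E[w^2 1_{\{w\le W\}}]-\delta W^2>\rho^3\mu.$$
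For an integer $K\ge2$, put
$$r=\lfloor\varepsilon K\rfloor,\qquad L_i=WK\rho^i,\qquad\gamma=L_r^{-3/2}.$$

We have $\mathbb P(w\ge WK)>20\gamma$ for infinitely many $K$. Otherwise $w$ would have an exponential tail, because $\gamma$ decays exponentially in $K$. Then $\sum_kg_k(1+t)^k=\mu^{-1}\mathbb E[we^{tw}]$ would be finite for some $t>0$, contradicting (H3).

Fix such a $K$, large enough that $r\ge1$ and
$$\sum_{i\ge0}\frac{W}{(\rho-1)^2L_i}\le\frac14,\qquad 40\gamma\sum_{i=1}^rL_i\le\delta,\qquad\gamma L_r^2\ge30\mu.\tag{1}$$
This is possible because the three left sides have orders $1/K$, $L_r^{-1/2}$ and $L_r^{1/2}$.

Call a vertex *light* if its weight is at most $W$, and a *hub* if its weight is at least $L_0=WK$. By the law of large numbers, whp there are at least $20N$ hubs, $\ell_n\le2\mu n$, and
$$\sum_{j\text{ light}}w_j^2-\delta W^2n\ge\rho^3\ell_n.\tag{2}$$
Condition on weights with these properties.

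**Growing the trees.** Keep a pool $U$, initially the set of all light vertices. For each of $20N$ hubs in turn, try to build layers $S_0,\dots,S_r$, where $S_0$ consists of the hub and $S_i$ has total weight at least $L_i$.

Given $S_i$ with $i<r$, examine all pairs between $S_i$ and $U$. Let $Y$ be the total weight of the vertices of $U$ adjacent to $S_i$.

- If $Y<L_{i+1}$, abandon this hub. Its layers are not returned to the pool.
- Otherwise, let $S_{i+1}$ be a minimal set of these vertices with weight at least $L_{i+1}$, and remove it from $U$.

Since all weights are at least $1$, we have $|S_{i+1}|\le2L_{i+1}$. By (1), at most $\delta n$ vertices ever leave the pool. So (2) gives $\sum_{j\in U}w_j^2\ge\rho^3\ell_n$ throughout.

Every pair examined before the current step has an endpoint in an earlier layer, of this hub or a previous one. The pairs between $S_i$ and $U$ are therefore unexamined. Given the past, the vertices $j\in U$ are adjacent to $S_i$ independently, with probabilities at least
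$$1-e^{-L_iw_j/\ell_n}\ge\frac{L_iw_j}{\rho\,\ell_n}.$$
This holds for large $n$ because $L_iw_j/\ell_n\le L_rW/n$. Thus $Y$ has conditional mean $y\ge\rho^2L_i$ and conditional variance at most $Wy$. Since $L_{i+1}\le y/\rho$, Chebyshev's inequality shows that the step fails with conditional probability at most
$$\frac{Wy}{(y-y/\rho)^2}\le\frac{W}{(\rho-1)^2L_i}.$$

By (1), each hub succeeds with conditional probability at least $3/4$. The number of successes therefore dominates $\mathrm{Bin}(20N,3/4)$, and is at least $10N$ whp. Keep the first $10N$ successes, and give each vertex of $S_{i+1}$ an adjacent parent in $S_i$. These trees satisfy (a), since $|S_1|\ge L_1/W\ge K$.

**Joining the trees.** No pair between the last layers of two trees has been examined. The last layers of any $N$ trees have total weight at least $NL_r$. By a union bound over pairs of families and (1), property (b) fails with probability at most
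$$4^{10N}\exp\big(-N^2L_r^2/\ell_n\big)\le e^{14N-(15-o(1))N}\to0.\qquad∎$$

The next lemma is needed only for part 2 of the theorem. Its proof is the covariance argument again, with edges in place of time slabs.

**Lemma 7.** *Let $k=\lceil n^{9/10}\rceil$. Whp, at most one component of $G_n$ has $k$ or more vertices, and every component has diameter less than $4k$.*

*Proof.* Condition on weights with $\ell_n\le2\mu n$. Every pair $e$ has $p_e\ge1/(2\ell_n)$, and the number $X$ of edges has variance at most $\sum_ep_e\le\ell_n/2$.

Call a pair of vertices $u,v$ *bad* if $2k\le d(u,v)\le\infty$ and each lies in a component with at least $k$ vertices. Fix $u,v$, and let $F$ be the set of graphs in which $d(u,v)<2k$. Since $F$ is preserved by adding edges,
$$\operatorname{Cov}(1_F,X)=\sum_ep_e\big(\mathbb P(F\mid e\in G_n)-\mathbb P(F)\big)=\sum_ep_e\,\mathbb P(G_n\notin F,\ G_n+e\in F).$$

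If the pair $u,v$ is bad, then the balls of radius $k-1$ about $u$ and $v$ are disjoint, and each has at least $k$ vertices. Adding any edge between these balls moves $G_n$ into $F$. Hence
$$\frac{k^2}{2\ell_n}\,\mathbb P(u,v\text{ is bad})\le\operatorname{Cov}(1_F,X)\le\sqrt{\ell_n}.$$

The expected number of bad pairs is therefore $O(n^{7/2}/k^2)=o(k^2)$. Two components with at least $k$ vertices each would give $k^2$ bad pairs. So would the first $k$ and last $k$ vertices of a shortest path of length $4k$. Markov's inequality finishes the proof. ∎

## 5. Proof of Theorem 1

Take $K,\gamma,N$ from Lemma 6, with $K$ large enough that Lemma 5 applies and $\varepsilon K\ge1$. Put $T=e^{bK}$.

Let $\mathcal G_n$ be the set of graphs on $\{1,\dots,n\}$ that satisfy the conclusions of Lemmas 6 and 7 and have at most $2\mu n$ edges. Given the weights, the number of edges of $G_n$ has mean and variance at most $\ell_n/2$. Hence $G_n\in\mathcal G_n$ whp.

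It suffices to prove both parts along an arbitrary deterministic sequence $G_n\in\mathcal G_n$, with $c$ and $C$ independent of the sequence. The convergence is then uniform over $\mathcal G_n$, and we can average over the graph.

**Lower bound.** Suppose that at least $5N$ of the $10N$ roots are infected at time $jT$. Choose $5N$ trees with infected roots, and match them greedily to the other $5N$ trees along edges of $G_n$. By (b), we can continue as long as each side has at least $N$ unmatched trees. So we obtain $4N$ disjoint pairs.

Each pair of trees, with its connecting edge, is a subgraph in which both roots have degree at least $K$ and are at distance at most $2\varepsilon K+1\le3\varepsilon K$. In each such subgraph, count the roots reached at time $(j+1)T$ from the chosen infected root at time $jT$, using only paths inside the subgraph.

Given the process up to time $jT$, these $4N$ counts are independent and lie in $[0,2]$. By Lemma 5 each has mean at least $3/2$, so their sum has mean at least $6N$. By Hoeffding's inequality, the conditional probability that fewer than $5N$ roots are infected at time $(j+1)T$ is at most
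$$\exp\Big(-\frac{2N^2}{4N\cdot2^2}\Big)=e^{-N/8}.$$

All roots are infected at time $0$, and $T\ge1$. A union bound over $j$ gives
$$\mathbf P(\tau_n\le e^{N/16})\le\lceil e^{N/16}\rceil e^{-N/8}\to0.$$
This proves the lower bound with $c=\gamma/17$. It also shows that $M(G_n)\ge e^{cn}/2$ for large $n$.

**Upper bound.** We use a standard argument (compare [6, 16]). Let $G=(V,E)$ be a finite graph and let $0<s\le1$. With probability $(1-e^{-s})^{|V|}e^{-2\lambda s|E|}$, a time interval of length $s$ contains no arrow and has a recovery mark at every vertex. Any such interval kills the process, and disjoint intervals are independent. Hence
$$M(G)\le(2/s)^{|V|}e^{2\lambda s|E|}.\tag{3}$$
Taking $s=1$ gives $M(G_n)\le2^ne^{4\lambda\mu n}$. Markov's inequality gives the upper bound with $C=1+4\lambda\mu$.

**Limit law.** Let $\Gamma_n$ be a largest component of $G_n$, and let $k$ be as in Lemma 7. Every other component has fewer than $k$ vertices. By (3) with $s=1/k$, its mean extinction time is at most $(2k)^ke^{\lambda k}$. Since $\tau_n$ is the maximum of the extinction times of the components,
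$$\mathbf E|\tau_n-\tau(\Gamma_n)|\le n(2k)^ke^{\lambda k}=e^{o(n)}=o(M(G_n)).\tag{4}$$
In particular, $M(\Gamma_n)\sim M(G_n)\ge e^{cn}/2$. The diameter of $\Gamma_n$ is at most $4k=o(n)$, so Corollary 3 applies to $\Gamma_n$. By (4), $\tau_n/M(G_n)$ has the same exponential limit as $\tau(\Gamma_n)/M(\Gamma_n)$. ∎

## 6. A remark on the normalisation

This section is not used in the proof. It shows that $M(G_n)$ cannot in general be replaced by the unconditional mean $\mathbb E\tau_n$.

Let $\mathbb P(w=1)=1-\eta$ and $\mathbb P(w>x)=\eta x^{-3}$ for $x\ge1$, where $0<\eta<1$. Then (H1)–(H3) hold. By [5, Theorem 3.1 and Section 16.4], the fraction of vertices in the largest component converges in probability to $\mathbb E[1-e^{-zw}]$, where $z$ is the largest solution of $\mu z=\mathbb E[w(1-e^{-zw})]$. As $\eta\to0$, every limit point of $z$ solves $z=1-e^{-z}$, so $z\to0$. Fix $\eta$ so that the limiting fraction is below $1/10$.

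Now fix a large $\lambda$. Applying (3) to the largest component with $s=1/\lambda$, and using (4), we get whp
$$M(G_n)\le(2\lambda)^{n/10}e^{4\mu n}+e^{o(n)}\le\lambda^{n/8}.$$

On the other hand, for large $n$, with probability at least $\eta n^{-6}/2$ vertex $1$ has weight above $n^2$ and degree at least $n/2$. For large $\lambda$, the proof of Lemma 4 allows $b=\frac25\log\lambda$. On this event, therefore, $M(G_n)\ge0.9\,\lambda^{n/5}$. Thus $\mathbb E\tau_n\ge\lambda^{n/6}$ for large $n$, and $\tau_n/\mathbb E\tau_n\to0$ in probability.
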